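\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entropies of Equivalent Flows]{Entropies of Equivalent Smooth Flows:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun, Young and Zhou that a smooth flow
with positive topological entropy can be equivalent to a smooth flow with zero
topological entropy. The main step is to average over the position of the fixed
point. The method also yields a real analytic example.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{equivalence} between two flows is a homeomorphism that carries the
oriented orbits of the first onto those of the second. By the \emph{topological
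entropy} of a flow $\varphi$ we mean the entropy $h(\varphi_1)$ of its time-one
map. Ohno \cite{ohno} proved that vanishing of the entropy is preserved by
equivalence when there are no fixed points. He gave a continuous counterexample
with fixed points, and asked whether a differentiable one exists. Sun, Young and
Zhou \cite{syz} found one, in the following setting.

Let $M$ be a compact smooth manifold with $\dim M\ge2$. Let $f:M\to M$ be a
$C^\infty$ diffeomorphism that has positive topological entropy and is minimal,
so that every forward orbit is dense. Such maps exist by Herman \cite{her}.
Write $\psi$ for the suspension flow of $f$ with roof $1$, $\Omega$ for its
phase space and $X$ for its vector field.

\begin{theorem}[Main Theorem, \cite{syz}]\label{main}
For every such $f$ one can find
$\alpha,\widehat\alpha\in C^\infty(\Omega,[0,1])$ such that
\begin{enumerate}
\item the flow $\varphi$ of $\alpha X$ is equivalent to the flow
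$\widehat\varphi$ of $\widehat\alpha X$;
\item $h(\varphi_1)=0$ and $h(\widehat\varphi_1)>0$.
\end{enumerate}
\end{theorem}

As in \cite{syz}, both functions will have the following property, for a common
point $p$ and an arbitrarily small neighborhood $V$ of $p$.

\medskip
\noindent\textbf{(H)} The function vanishes at $p$ and nowhere else, and it
equals $1$ outside $V$.
\medskip

The proof in \cite{syz} transports ergodic measures between $f$, $\psi$ and the
two slowed flows. It uses a description of invariant measures by return times,
Katok's entropy formula \cite{kat}, and Totoki's theorems on the ergodicity and
entropy of measurable time changes \cite{tot}. Liao and Sun \cite{ls} follow
this route in their work on periodic orbits, and Rego and Roma\~na \cite{rr}
develop it into a general criterion for zero entropy. Jin and Qiao \cite{jq}
treat Ohno's theorem and his continuous example without measures, but their
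concern is not smooth flows.

The key idea of the present proof is to choose $p$ last. Let $\widehat\alpha$
equal $d(p,\cdot)^2$ near $p$. Since $\dim\Omega\ge3$, the time needed to
traverse a given $\psi$-orbit segment of length $n$ is $O(n)$ \emph{on average
over $p$}. So for a typical $p$, and infinitely many $n$, half the points of a
large separated set for $f$ make $n$ turns around $\Omega$ in time $O(n)$. They
are still separated, and positive entropy follows from the definition. The
averaging is borrowed from the classical proof that the Riesz potential of a
finite measure is finite almost everywhere.

For $\alpha$ we keep the idea of \cite{syz}, which goes back to \cite{ohno}:
all orbits return regularly to each neighborhood of $p$, and a very flat
function holds them there. We shorten the verification by estimating the mean
speed of the slowed flow directly. The variational principle, applied once, is
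the only theorem of ergodic theory in the proof of Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Notation}

We have $\Omega=(M\times\mathbb R)/\!\sim$, where $(x,s+1)\sim(fx,s)$, and
$\psi_t(x,s)=(x,s+t)$. The \emph{height} of $(x,s)$ is the class of $s$ in
$\mathbb R/\mathbb Z$. It is a continuous function on $\Omega$. We identify
$x\in M$ with $(x,0)$, so that $\psi_jx=f^jx$ for integers $j$. The manifold
$\Omega$ is compact and connected. We give it a Riemannian metric of diameter at
most $1$, with distance $d$ and open balls $B(q,r)$, and we use $d$ on $M$ too.

A set is \emph{$(n,\varepsilon)$-separated} for a map $g$ if any two distinct
points $x,y$ in it satisfy $d(g^jx,g^jy)>\varepsilon$ for some $0\le j<n$. If
$s(n,\varepsilon)$ is the largest size of such a set, then
$h(g)=\sup_{\varepsilon>0}\limsup_n\frac1n\log s(n,\varepsilon)$. As $h(f)>0$,
we can fix $\varepsilon,c>0$, an infinite set $N\subset\mathbb N$ and sets
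$E_n\subset M$ such that
\begin{equation}\label{En}
E_n\text{ is $(n,\varepsilon)$-separated for $f$ and }|E_n|\ge e^{cn}
\qquad(n\in N).
\end{equation}

\subsection{Minimality and uniform recurrence}

Minimality enters through the following classical fact.

\begin{lemma}\label{rec}
For each nonempty open $B\subset\Omega$ there is $L\in\mathbb N$ such that, for
all $q\in\Omega$, the set $\{s\in[0,L]:\psi_sq\in B\}$ has Lebesgue measure at
least $1$.
\end{lemma}

\begin{proof}
Take a nonempty open set $U$ and $k\in\mathbb N$ with $\psi_sU\subset B$ for
$0\le s\le1/k$. Forward $\psi$-orbits are dense, so the open sets $\psi_{-s}U$,
$s\ge0$, cover $\Omega$. By compactness those with $s\le R$ suffice, for some
$R\in\mathbb N$. Thus every orbit segment of duration $R+1$ spends time at least
$1/k$ in $B$. Put $L=k(R+1)$.
\end{proof}

\subsection{Time changes and entropy}\label{tc}

This subsection does not use minimality. Let $a\in C^\infty(\Omega,[0,1])$ and
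let $\varphi$ be the flow of $aX$. Then $\varphi_tq=\psi_{\tau(t,q)}q$, where
$\tau(\cdot,q)$ solves the scalar equation
\begin{equation}\label{ode}
\dot\tau=a(\psi_\tau q),\qquad\tau(0,q)=0.
\end{equation}
For $L\ge0$ define the \emph{travel time}
\[
T_a(L,q)=\int_0^L\frac{ds}{a(\psi_sq)}\in[0,\infty].
\]

\begin{lemma}\label{clock}
\textup{(1)} The oriented orbits of $\varphi$ depend only on the zero set of $a$.

\textup{(2)} If $t$ is a real number with $0\le t\le T_a(L,q)$, then
$\tau(t,q)\le L$, with equality when $t=T_a(L,q)$.
\end{lemma}

\begin{proof}
Put $v(s)=a(\psi_sq)$, a bounded Lipschitz function. If $v(0)=0$, the solution
of \eqref{ode} is constant. Otherwise it is an increasing bijection from
$\mathbb R$ onto the component of $\{v>0\}$ containing $0$. This gives (1).

For (2) we may assume $L>0$. If $v>0$ on $[0,L]$, separate variables in
\eqref{ode}. If $v(s_0)=0$ for some $s_0\in[0,L]$, then $\tau(t,q)\le s_0$ for
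all $t$, while $T_a(L,q)=\infty$ because $v(s)=O(|s-s_0|)$.
\end{proof}

We next show that uniformly superlinear travel times give zero entropy, and that
linear travel times, on average over $E_n$, give positive entropy.

\begin{lemma}\label{slow}
Suppose that for every $n\in\mathbb N$ there is $L_n\in\mathbb N$ with
$T_a(L_n,q)\ge nL_n$ for all $q\in\Omega$. Then $h(\varphi_1)=0$.
\end{lemma}

\begin{proof}
Let $\nu$ be a $\varphi_1$-invariant Borel probability measure. Since
$\tau(t,q)=\int_0^ta(\varphi_sq)\,ds$, we have
$\tau(k,q)=\sum_{j=0}^{k-1}\tau(1,\varphi_jq)$ for $k\in\mathbb N$. Invariance
and Lemma~\ref{clock}(2) give, for every $n$,
\[
\int\tau(1,q)\,d\nu(q)=\frac1{nL_n}\int\tau(nL_n,q)\,d\nu(q)\le\frac1n .
\]
So the nonnegative function $\tau(1,\cdot)$ vanishes $\nu$-almost everywhere.
Hence $\varphi_1$ is the identity $\nu$-almost everywhere, and
$h_\nu(\varphi_1)=0$. By the variational principle \cite[Theorem 8.6]{w},
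$h(\varphi_1)$ is the supremum of $h_\nu(\varphi_1)$ over all such $\nu$.
\end{proof}

\begin{lemma}\label{fast}
If $\displaystyle\liminf_{n\in N}\frac1{n|E_n|}\sum_{x\in E_n}T_a(n,x)<\infty$,
then $h(\varphi_1)>0$.
\end{lemma}

\begin{proof}
Let $K$ be an integer greater than twice the lower limit, and put
$E_n'=\{x\in E_n:T_a(n,x)\le Kn\}$. By Markov's inequality,
$|E_n'|\ge|E_n|/2$ for infinitely many $n\in N$. It suffices to find $\delta>0$
such that every $E_n'$ is $(Kn,\delta)$-separated for $\varphi_1$, since
\eqref{En} then gives $h(\varphi_1)\ge c/K$.

Choose $0<\eta<1/2$ such that $d(\psi_sq,q)\le\varepsilon/2$ for all $q$ and all
$|s|\le\eta$. By uniform continuity there is $\delta>0$ with this property: if
$d(q,q')\le\delta$ and $0\le t\le1$, then $\varphi_tq$ and $\varphi_tq'$ are
within $\varepsilon/2$ of each other, and their heights are within $\eta$.

Suppose that $x,y\in E_n'$ satisfy $d(\varphi_ix,\varphi_iy)\le\delta$ for all
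integers $0\le i<Kn$. The continuous function $u(t)=\tau(t,y)-\tau(t,x)$ is,
modulo $1$, the difference of the heights of $\varphi_ty$ and $\varphi_tx$. So
it stays within $\eta$ of $\mathbb Z$ on $[0,Kn]$. As $u(0)=0$ and $\eta<1/2$,
we get $|u|\le\eta$ there. Given an integer $0\le j<n$, put
$t=T_a(j,x)\le Kn$. By Lemma~\ref{clock}(2), $\varphi_tx=f^jx$ and
$\varphi_ty=\psi_{u(t)}f^jy$. Therefore
\[
d(f^jx,f^jy)\le d(\varphi_tx,\varphi_ty)+d(\psi_{u(t)}f^jy,f^jy)\le\varepsilon .
\]
Since $E_n$ is $(n,\varepsilon)$-separated, $x=y$.
\end{proof}

\section{Proof of Main Theorem}

We construct $\alpha$ for every $p$, and then $\widehat\alpha$ for almost every
$p$.

\begin{theorem}\label{zero}
For every $p\in\Omega$ and every neighborhood $V$ of $p$ there is
$\alpha\in C^\infty(\Omega,[0,1])$ with property \textup{\textbf{(H)}} for which
the flow of $\alpha X$ has zero entropy.
\end{theorem}

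\begin{proof}
Put $B_n=B(p,2^{-n}r)$, with $r$ so small that $B_0\subset V$. For $n\ge1$ let
$L_n$ be given by Lemma~\ref{rec} for $B_n$. We may take $L_1\le L_2\le\cdots$.
Choose $b_n\in C^\infty(\Omega,[0,1])$ equal to $0$ on $B_n$ and to $1$ outside
$B_{n-1}$. As in \cite[Lemma 3.1]{syz}, we sum a rapidly convergent series. Put
\[
c_k=\frac{2^{-k}}{kL_k\,(1+\|b_k\|_{C^k})}\quad(k\ge2),\qquad
c_1=1-\sum_{k\ge2}c_k,\qquad
\alpha=\sum_{k\ge1}c_kb_k .
\]
The series converges in every $C^j$ norm, and the $c_k$ are positive with sum
$1$. So $\alpha$ belongs to $C^\infty(\Omega,[0,1])$ and satisfies \textbf{(H)}.
On $B_n$ the first $n$ terms vanish, so there
$\alpha\le\sum_{k>n}c_k\le1/(nL_n)$. Every $\psi$-orbit segment of duration
$L_n$ spends time at least $1$ in $B_n$. Hence $T_\alpha(L_n,q)\ge nL_n$ for all
$q$, and Lemma~\ref{slow} applies.
\end{proof}

\begin{theorem}\label{pos}
For almost every $p\in\Omega$ with respect to volume, and every neighborhood $V$
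of $p$, there is $\widehat\alpha\in C^\infty(\Omega,[0,1])$ with property
\textup{\textbf{(H)}} for which the flow of $\widehat\alpha X$ has positive
entropy.
\end{theorem}

\begin{proof}
The function $|z|^{-2}$ is locally integrable in dimension at least $3$. Since
$\Omega$ is compact and $\dim\Omega\ge3$, it follows that
\[
C=\sup_{q\in\Omega}\int_\Omega\frac{d\mathrm{vol}(p)}{d(p,q)^2}<\infty .
\]
For $n\in N$ put
\[
F_n(p)=\frac1{n|E_n|}\sum_{x\in E_n}\int_0^n\frac{ds}{d(p,\psi_sx)^2}.
\]
Tonelli's theorem gives $\int F_n\,d\mathrm{vol}\le C$. By Fatou's lemma,
$\liminf_{n\in N}F_n(p)<\infty$ for almost every $p$.

Fix such a $p$, and take $r$ less than the injectivity radius with
$B(p,r)\subset V$. Choose $b\in C^\infty(\Omega,[0,1])$ equal to $0$ near $p$
and to $1$ outside $B(p,r)$, and set
\[
\widehat\alpha=b+(1-b)\,d(p,\cdot)^2 .
\]
This function is smooth, satisfies \textbf{(H)}, and obeys
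$d(p,\cdot)^2\le\widehat\alpha\le1$. So for $a=\widehat\alpha$ the average in
Lemma~\ref{fast} is at most $F_n(p)$, and that lemma applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $p$ and $\widehat\alpha$ from Theorem~\ref{pos}, and take $\alpha$ from
Theorem~\ref{zero} for the same $p$ and $V$. Both functions have zero set
$\{p\}$. By Lemma~\ref{clock}(1), the identity is an equivalence between their
flows.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not prescribe $p$, but the proof in \cite{syz} fixes a
point $p=(x_0,0)$ at the outset. Our $p$ can be given this form by composing
both functions with a suitable $\psi_s$, which replaces the flows by conjugate
ones.

For a point chosen in advance, the argument of \cite{syz} needs an ergodic
measure $\mu$ of $f$ with $h_\mu(f)>0$ and
\[
I=\int_M\int_0^1d(p,\psi_sx)^{-2}\,ds\,d\mu(x)<\infty .
\]
In the arXiv version this is inferred from the Lebesgue integrability of
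$|z|^{-2}$. That step needs more information on $\mu$, such as a bounded
density, whereas averaging over $p$ needs none.

Whenever such a $\mu$ exists, our construction works at that $p$ too. Indeed,
the set of $x$ with $\int_0^nd(p,\psi_sx)^{-2}ds\le2In$ has $\mu$-measure at
least $1/2$. Let $E_n$ be a maximal $(n,\varepsilon)$-separated subset of it, so
that $F_n(p)\le2I$. By \cite[Theorem 1.1]{kat}, the least number of
$(n,\varepsilon)$-Bowen balls covering a set of measure at least $1/2$ has an
exponential growth rate that tends to $h_\mu(f)$ as $\varepsilon\to0$. So these
sets satisfy \eqref{En} for suitable $\varepsilon$, $c$ and $N$.
\end{remark}

\medskip
\noindent\textbf{Final note.}
It is suggested at the end of \cite{syz} that equivalence may preserve zero
entropy among real analytic flows. The lemmas of \S\ref{tc} show that it does
not. The example below also answers Ohno's question without Herman's theorem.
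Its fixed points form a $2$-torus.

Let $\mathbb T=\mathbb R/\mathbb Z$, and now take
$M=\mathbb T^2\times\mathbb T^2$ and
\[
f(x,y)=(x+\omega,Ay),\qquad\omega=(\sqrt2,\sqrt3),\qquad
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Then $h(f)\ge h(A)>0$, and $\Omega$ and $X$ are analytic. The analytic map
$P:\Omega\to\mathbb T^3$, $P(x,y,s)=(x+s\omega,s)$, carries $\psi$ to the linear
flow with velocity $(\sqrt2,\sqrt3,1)$. On $\mathbb T^3$ put
$\rho(z)=\frac13\sum_{i=1}^3\sin^2\pi z_i$. Then $\rho^{-1}$ is integrable and
$\rho^{-2}$ is not. This effect of the order of a stopping point on a torus is
known; see \cite{ag}. For $z\in\mathbb T^3$ let $a_z(q)=\rho(P(q)-z)$.

For every $q$ we have $\int T_{a_z}(n,q)\,dz=n\int\rho^{-1}$. By Fatou's lemma
and Lemma~\ref{fast}, we can therefore fix $z$ so that the flow of $a_zX$ has
positive entropy.

Given $n$, choose $R$ so large that the continuous function
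$g=\min(\rho^{-2},R)$ has integral greater than $n$. By Weyl's theorem, the time
averages of a continuous function along a linear flow with rationally
independent frequencies converge uniformly to its integral. So for a large
integer $L_n$ and all $q$,
\[
T_{a_z^2}(L_n,q)\ge\int_0^{L_n}g\bigl(P(\psi_sq)-z\bigr)\,ds\ge nL_n .
\]
By Lemma~\ref{slow}, the flow of $a_z^2X$ has zero entropy. The two analytic
flows are equivalent by Lemma~\ref{clock}(1).

\end{document}
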